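\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\bbbz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sh}{\mathsf{S}}

\begin{document}
\title{Strongly Polynomial Sequences of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence $(G_n)$ of finite graphs is strongly polynomial if each homomorphism count ${\rm hom}(F,G_n)$ is a polynomial in $n$. Goodall, Ne\v set\v ril and Ossona de Mendez conjectured that, under mild assumptions, such sequences come from transitive tournaments by quantifier-free interpretation. They proved this for graphs of bounded degree.

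We prove the conjecture for every sequence with $o(n^2)$ vertices, with no assumption on the degrees. Apart from finitely many initial terms, such a sequence is a quantifier-free interpretation of one transitive tournament and finitely many marked vertices. The same holds for all structures with unary and binary relations. The bound is sharp, as the conclusion fails for a sequence of quadratic size. A main step, valid in every arity, is that in a strongly polynomial sequence of linear size the number of solutions of any first-order formula is eventually a polynomial in $n$.
\end{abstract}

\noindent
{\bf Subject classification (MSC 2020)} Primary: 05C31, 05C60. Secondary: 03C13, 03C20, 11B37.

\section{Introduction}
The number of homomorphisms from a graph $F$ to the complete graph $K_n$ is a polynomial in $n$, the chromatic polynomial of $F$. De la Harpe and Jaeger~\cite{dlHJ} made this property the basis of a general notion. A sequence $(G_n)$ of finite graphs is {\em strongly polynomial} if, for each $F$, a single polynomial gives ${\rm hom}(F,G_n)$ for all $n$. Every such sequence defines a graph polynomial, and one would like to know them all.

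Constructions were given in~\cite{dlHJ} and by Garijo, Goodall and Ne\v set\v ril~\cite{GGN}. Goodall, Ne\v set\v ril and Ossona de Mendez~\cite{GNO} showed that all of them are quantifier-free interpretations of {\em basic sequences}, which are made of marked vertices and transitive tournaments of polynomial order. They conjectured a converse under mild assumptions, and proved it for sequences of bounded degree. The converse is still listed as open in~\cite{BJ}. With bounded degree the order of the tournaments plays no role. In general, one has to recover a hidden linear order from nothing but the polynomiality of some counts.

We do this for all sequences with $o(n^2)$ vertices, that is, with $an+b$ vertices. Theorem~\ref{thm:main} says that, after a shift of the index, $G_n$ consists of a fixed finite graph and $n$ copies of a fixed block. The edges between two copies depend only on which of them comes first. In particular the sequence is an interpretation of a basic sequence. The theorem also covers digraphs, words, permutations and all other binary structures. Theorem~\ref{thm:quad} shows that it fails at quadratic size, even when each term is an induced subgraph of the next. Thus the interpretation conjecture, for basic sequences and large $n$, holds for all sequences of size $O(n^d)$ exactly when $d<2$.

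The proof has three stages. In Sections~\ref{sec:rec} and~\ref{sec:FO} an arithmetic argument shows that certain generating polynomials satisfy linear recurrences with monomial roots. This lets us add quantifiers and name vertices while keeping the counts polynomial. In Section~\ref{sec:limit} we use this freedom to define the hidden order, and we determine the edges up to a perturbation of bounded degree. In Section~\ref{sec:main} we show that the perturbation is confined to blocks of bounded size.

Several ingredients have precedents. Lemma~\ref{lem:schur} goes back to Schur (see~\cite{BEK}), and Krasikov and Roditty~\cite{KR} used multiple zeros at $1$ to reconstruct words from subword counts. Building a recurrence by Siegel's lemma and then extrapolating it is a familiar method for pseudo-polynomials~\cite{PZ}. Our division into ordered and unordered sets resembles Tanovi\'c's dichotomy for minimal structures~\cite{T}. The count of neighbourhoods in Lemma~\ref{lem:order} is of the kind used for small classes in~\cite{BDSZ}. The normal form we reach is a periodic version of Petkov\v sek's letter graphs~\cite{P}, with blocks in place of letters.

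\section{Preliminaries}
\subsection{Relational structures}
We write $\bbbn=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Signatures are finite and relational. A structure $\mathbf A$ has domain $A$, and $\phi(\mathbf A)$ is the set of tuples that satisfy the formula $\phi$. A signature is {\em binary} if all arities are $1$ or $2$. In that case the {\em colour} $c(x,y)$ of a pair is its atomic type. It records whether $x=y$, and it determines the {\em reverse} colour $c(y,x)$.

A {\em QF-interpretation} $I$ consists of a quantifier-free formula selecting the $p$-tuples of $\mathbf B$ that form the domain of $I(\mathbf B)$, and of quantifier-free formulas defining its relations. A {\em basic sequence} $(\mathbf B_n)$ is a disjoint union of a fixed number of single vertices and of transitive tournaments of orders $Q_1(n),\dots,Q_r(n)$. Each summand has its own unary mark, and the $Q_i$ are non-constant polynomials.

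\subsection{Sequences of relational structures}
A sequence $(\mathbf A_n)_{n\in\bbbn}$ of finite structures is {\em strongly polynomial} if $|\phi(\mathbf A_n)|$ is a polynomial in $n$ for every quantifier-free $\phi$. This is equivalent to polynomiality of all homomorphism counts~\cite[Theorem 2.5]{GNO}. QF-interpretations of basic sequences are strongly polynomial~\cite[Corollary 5.1]{GNO}.

\begin{definition}
A sequence of structures with a binary signature is a {\em template sequence} if there are finite sets $L_0,L_1$ such that, up to isomorphism, its $n$th term has domain $L_0\sqcup(L_1\times[n])$ and its colours obey a rule of the following form, independent of $n$. The {\em label} of $l\in L_0$ and of $(l,s)\in L_1\times[n]$ is $l$. The colour of a pair is determined by the two labels and, for a pair $(l,s),(l',s')$, by which of $s<s'$, $s=s'$, $s>s'$ holds.
\end{definition}

Complete graphs form a template sequence with $|L_1|=1$, and half graphs and crown graphs form template sequences with $|L_1|=2$. So do the circular tournaments on $\bbbz_{2n+1}$, once one vertex is put in $L_0$.

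\begin{lemma}\label{lem:small}
Let $(\mathbf A_n)$ be strongly polynomial, with $|A_n|=an+b$ and $a\ge1$.
\begin{itemize}
\item[(i)] The $\mathbf A_n$ have altogether $2^{O(k)}$ induced substructures of size $k$, up to isomorphism.
\item[(ii)] If $\mathbf F$ is one of them, the number of embeddings of $\mathbf F$ in $\mathbf A_n$ is a polynomial of degree at least $(k-b)/a-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The number of embeddings is a non-zero polynomial of degree at most $k$. So it is non-zero for some $n\le k+1$, which gives (i). It vanishes whenever $an+b<k$, which gives (ii).
\end{proof}

\section{Recurrences}\label{sec:rec}
For $P\in\bbbz[q]$ let $\|P\|$ be the sum of the absolute values of the coefficients. On sequences indexed by $n$, let $\Sh$ be the shift $n\mapsto n+1$, and let $\Delta=\Sh-1$.

\begin{lemma}\label{lem:schur}
If a non-zero $P\in\bbbz[q]$ of degree at most $L$ has a zero of order $t\ge1$ at $q=1$, then $t^2\le 24L\log\|P\|$.
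\end{lemma}
\begin{proof}
Put $\rho=t/L\le1$. For $|z|=\rho$ we have $|P(e^z)|\le e^t\|P\|$. By the Schwarz lemma, $|P(e^z)|\le e^{-t}\|P\|$ for $|z|\le\rho e^{-2}$. This bound holds on a fraction $\rho/(\pi e^2)$ of the unit circle, and $|P|\le\|P\|$ on the rest. By Jensen's formula the mean of $\log|P|$ on the circle is non-negative. Hence $t\rho/(\pi e^2)\le\log\|P\|$.
\end{proof}

We use two classical results. By Siegel's lemma, a system of at most $m$ homogeneous linear equations in $2m$ unknowns, with integer coefficients bounded by $H\ge 1$, has a non-zero integer solution bounded by $2mH$. By a theorem of Boyd~\cite{B}, if $\chi\in\bbbz[q,T]$ is non-zero and $\log|\chi|$ has mean zero on the torus $|q|=|T|=1$, then $\chi$ is, up to sign and a Laurent monomial, a product of factors $\Phi(q^uT^w)$ with $\Phi$ cyclotomic and $u,w\in\bbbz$.

\begin{proposition}\label{prop:rec}
For every integer $B\ge2$ and every $0<\eps\le1/20$ there is $B'$ with the following property. Let $k\ge1$ be an integer and let $Z_n\in\bbbz[q]$, for $n\ge B$, satisfy:
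\begin{itemize}
\item[(a)] $\deg Z_n\le Bn$ and $\|Z_n\|\le n^{Bk}$;
\item[(b)] for each $j\ge0$, the coefficient of $(q-1)^j$ in $Z_n$ is given, for $n\ge B(k+j)^{1+\eps}$, by a polynomial in $n$ of degree at most $Bk+j$.
\end{itemize}
Then there are $N,r\le B'k^{1+5\eps}$ and integers $v_1,\dots,v_r\ge0$ such that
$$\prod_{i=1}^r(\Sh-q^{v_i})\,Z_n=0\qquad(n\ge N).$$
\end{proposition}
\begin{proof}
Implied constants depend only on $B$ and $\eps$. Let $N=\lceil B''k^{1+5\eps}\rceil$ with $B''$ large. Then $k\le n^{1-4\eps}$ for all $n\ge N$.

We look for $P_0,\dots,P_{4N-1}\in\bbbz[q]$, not all zero and of degree less than $D=6BN$, such that $Y_n=\sum_iP_iZ_{n+i}$ vanishes for $N\le n<2N$. This is a system of at most $2ND$ equations in $4ND$ unknowns, with coefficients bounded by $(6N)^{Bk}$. Siegel's lemma gives a solution for which
$$\deg Y_n=O(n),\qquad \|Y_n\|\le n^{O(k)}\qquad(n\ge N).$$
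Suppose that $n\ge2N$ is least with $Y_n\ne0$, and put $J=\lfloor n^{1-\eps}\rfloor$. As $B''$ is large, we have $J\le n/2$, $Bk<J/2$ and $B(k+J)^{1+\eps}\le n/2$. By (b), $\Delta^JZ_{n'}$ has a zero of order greater than $J/2$ at $1$ for all $n'\ge n/2$. The same is then true of $Y_n=\Delta^JY_{n-J}$. Lemma~\ref{lem:schur} gives $J^2=O(n^{2-4\eps}\log n)$, which is false when $B''$ is large. So $Y_n=0$ for all $n\ge N$.

Replace $N$ by $5N$, and let $\chi(q,T)$ be the monic minimal polynomial of the recurrent sequence $(Z_n)_{n\ge N}$ over $\mathbb Q(q)$. Its degree $r$ in $T$ is less than $N$, and $\chi(q,0)\ne0$ because we have discarded enough terms. We may assume $r\ge1$. The $\bbbz[q]$-module spanned by the shifts of the sequence embeds in $\bbbz[q]^r$ by taking the first $r$ terms. It is therefore finitely generated, and Gauss's lemma gives $\chi\in\bbbz[q,T]$.

By minimality, $\det(Z_{N+i+j})_{0\le i,j<r}\ne0$. So for all but finitely many $q$ on the unit circle, $\chi(q,T)$ is the minimal polynomial of the numerical sequence $Z_n(q)$. That sequence grows polynomially, so all roots lie in the closed unit disc. Thus $\log|\chi|$ has mean zero on the torus, and Boyd's theorem applies. No factor $\Phi(q^uT^w)$ has $w=0$, since $\chi$ is monic in $T$. Hence $\chi(q,0)$ is, up to sign, a power of $q$.

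By (b), $\Delta^JZ_n$ is divisible by $(q-1)^{J-Bk}$ whenever $J>Bk$ and $n$ is large. Running the recurrence backwards gives this for all $n\ge N$. Extend the order of vanishing at $q=1$ to a valuation on a splitting field of $\chi$, and let $\lambda$ be a root. Applying $\chi/(T-\lambda)$, with $T=\Sh$, to $(Z_n)$ gives a non-zero sequence $Z'$ with $\Delta^JZ'=(\lambda-1)^JZ'$. The left side tends to zero termwise as $J\to\infty$, so $\lambda-1$ has positive valuation. Therefore $\chi(1,T)=(T-1)^r$.

For each factor, $\Phi(T^w)$ now has $1$ as its only root. So $\Phi(T)=T-1$ and $w=\pm1$. The roots of $\chi$ are thus integer powers of $q$. The exponents are non-negative because the roots are integral over $\bbbz[q]$.
\end{proof}

\begin{corollary}\label{cor:rec}
Under the same hypotheses the following hold.
\begin{itemize}
\item[(i)] The constant term $Z_n(0)$ is a polynomial in $n$ for $n\ge2B'k^{1+5\eps}$.
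\item[(ii)] Unless $Z_n$ is eventually zero, its order at $q=0$ is $vn+c$ for large $n$, with integers $v\ge0$ and $c$.
\item[(iii)] There are $p$, $u_0$ and polynomials $R_0,\dots,R_{p-1}$ such that, for large $n$ and $u_0\le u\le n/2$, the coefficient of $q^u$ in $Z_n$ is $R_{u\bmod p}(n,u)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), put $q=0$ in the recurrence. Solving the recurrence gives $Z_n=\sum_vq^{vn}H_v(q,n)$ for $n\ge N$. Here $H_v$ is a polynomial in $n$ whose coefficients are rational functions of $q$, with poles only at $0$ and at roots of unity. Expand these as Laurent series at $q=0$. The lowest term for the least $v$ with $H_v\ne0$ gives (ii). Only $H_0$ contributes in the range of (iii), and Laurent coefficients of such rational functions are eventually quasi-polynomial.
\end{proof}

\section{Counting with first-order formulas}\label{sec:FO}
From here until Theorem~\ref{thm:main}, $(\mathbf A_n)$ is a strongly polynomial sequence with $|A_n|=an+b$ and $a\ge1$. In this section the signature is arbitrary. To name vertices we need to consider many expansions of $\mathbf A_n$ at once.

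\begin{definition}
Let $\E=(\E_n)$, defined for large $n$, consist of non-empty finite families of expansions of $\mathbf A_n$ to a common signature. Repeated members and nullary symbols are allowed. Write $\#_n\phi=\sum_{\mathbf A\in\E_n}|\phi(\mathbf A)|$. We call $\E$ an {\em ensemble} if for every $\eps>0$ there is $C$ such that, for every $k\ge1$ and every quantifier-free $\phi$ with at most $k$ variables, $\#_n\phi$ is given by a polynomial for $n\ge Ck^{1+\eps}$.
\end{definition}

The {\em degree} $\nu$ of an ensemble is the degree of the eventual polynomial $|\E_n|$. The polynomial for a formula with $k$ variables has degree at most $\nu+k$. The families $\{\mathbf A_n\}$ form an ensemble.

\begin{lemma}\label{lem:ops}
Each of the following operations turns an ensemble into an ensemble.
\begin{itemize}
\item[(E1)] Add a relation defined by a first-order formula.
\item[(E2)] Given a formula $\theta(\bar z)$ with $\#_n\theta>0$ for large $n$, take all pairs $(\mathbf A,\bar z)$ with $\mathbf A\models\theta(\bar z)$, and name each $z_i$ by a new unary symbol. The tuple $\bar z$ may be empty.
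\item[(E3)] Given a formula $\psi(x)$, keep only the members of $\E_n$ for which $|\psi(\mathbf A)|$ is least.
\end{itemize}
In {\rm(E3)} the least value is $vn+c$ for large $n$, with integers $v\ge0$ and $c$.
\end{lemma}
\begin{proof}
For (E1), by induction it is enough to add a relation defined by $\forall y\,\psi$ with $\psi$ quantifier-free. Let $\phi$ be a quantifier-free formula with $k$ variables in the new signature. Its indicator function is an integer combination of products of indicators of atomic formulas. A conjunction of universal formulas can be written with a single quantifier. So it suffices to count the solutions of $\phi_0(\bar x)\wedge\forall y\,\psi_0(\bar x,y)$, where $\phi_0,\psi_0$ are quantifier-free in the old signature and $|\bar x|=k$. This count is the constant term of
$$Z_n=\sum_{\mathbf A\in\E_n}\ \sum_{\bar x\in\phi_0(\mathbf A)}q^{\,|\{y\,:\,\mathbf A\models\neg\psi_0(\bar x,y)\}|}.$$
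The degree of $Z_n$ is at most $an+b$, whatever $k$ is. The coefficient of $(q-1)^j$ is $1/j!$ times the count of a quantifier-free formula with $k+j$ variables. So Proposition~\ref{prop:rec} applies, with $B$ depending only on $\E$ and $\eps$. Corollary~\ref{cor:rec}(i) gives polynomiality for $n\ge2B'k^{1+5\eps}$, and $\eps$ can be arbitrarily small.

By (E1) we may assume that $\theta$ and $\psi$ are atomic in the other two operations. For (E2), a quantifier-free count with $k$ variables in the new family is one with $k+|\bar z|$ variables in the old family.

For (E3), put $f(\mathbf A)=|\psi(\mathbf A)|$. Corollary~\ref{cor:rec}(ii), applied to $\sum_{\mathbf A}q^{f(\mathbf A)}$, shows that the least value is $vn+c$. For quantifier-free $\phi$ with $k$ variables, the new count is the constant term of $Z_n=\sum_{\mathbf A}|\phi(\mathbf A)|\,q^{f(\mathbf A)-vn-c}$. The coefficient of $(q-1)^j$ in $Z_n$ is
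$$\sum_{i=0}^j\binom{-vn-c}{j-i}\sum_{\mathbf A\in\E_n}|\phi(\mathbf A)|\binom{f(\mathbf A)}{i}.$$
This satisfies hypothesis (b), and we conclude as before.
\end{proof}

An ensemble obtained from $\E$ by finitely many of these operations is a {\em refinement} of $\E$. Operation (E1) alone gives the following.

\begin{theorem}\label{thm:FO}
Let $(\mathbf A_n)$ be a strongly polynomial sequence of relational structures of linear size. For every first-order formula $\phi$, the number $|\phi(\mathbf A_n)|$ is a polynomial in $n$ for large $n$. In particular, every first-order sentence is eventually true or eventually false.\qed
\end{theorem}

We also need to know how the sizes of the sets in a definable family are distributed.

\begin{lemma}\label{lem:dist}
Let $\E$ be an ensemble of degree $\nu$, and let $\theta(\bar y)$ and $\psi(x,\bar y)$ be formulas with $|\bar y|=r\ge1$. Let $w(n,u)$ count the pairs $(\mathbf A,\bar y)$ with $\mathbf A\in\E_n$ and $\bar y\in\theta(\mathbf A)$ for which $\psi(x,\bar y)$ has exactly $u$ solutions. Then there are $p$, $u_0$ and polynomials $R_s$ of total degree at most $\nu+r-1$ such that $w(n,u)=R_{u\bmod p}(n,u)$ for large $n$ and $u_0\le u\le n/2$.
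\end{lemma}
\begin{proof}
Use (E1) to make $\theta$ and $\psi$ atomic, and apply Corollary~\ref{cor:rec}(iii) to $\sum_uw(n,u)q^u$. Suppose that $R_s$ is non-zero of total degree $t$. Its top homogeneous part is non-negative on the cone $0\le u\le n/2$, so $\sum_uw(n,u)$ is at least a constant times $n^{t+1}$. But this sum is $O(n^{\nu+r})$.
\end{proof}

\section{The limit structure}\label{sec:limit}
We now assume that the signature of $(\mathbf A_n)$ is binary. Colours always refer to this original signature.

\subsection{Generic elements}
A set $X$ defined by a formula with one free variable is {\em large} in an ensemble if its least size in a member of $\E_n$ tends to infinity. By Lemma~\ref{lem:ops} this least size is then $vn+c$ with $v\ge1$. So there are at most $a$ pairwise disjoint large sets. The set $X$ is {\em ordered} if some formula defines, in all members for large $n$, a linear preorder on $X$ with classes of bounded size. Both properties pass to refinements.

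We make three successive choices.
\begin{enumerate}
\item Take a refinement of $(\{\mathbf A_n\})$ with the greatest possible number of disjoint large sets $X_1,\dots,X_m$. By enlarging $X_1$, we assume that they partition the domain.
\item Refine it so that as many of the $X_i$ as possible are ordered.
\item Among the restrictions of this ensemble to the models of a sentence, take one for which $|\E_n|$ has least degree and then least leading coefficient.
\end{enumerate}
The last choice is possible because an integer-valued polynomial of degree $\nu$ has leading coefficient in $\frac1{\nu!}\bbbz$. Call the resulting ensemble $\E$, and let $\nu$ be its degree. If a sentence and its negation both had non-zero counting polynomials, one of them would improve the last choice. So each sentence is either true in all members for large $n$, or false in all members for large $n$.

Let $M$ be a non-principal ultraproduct of one member from each $\E_n$. It is $\aleph_1$-saturated. A sentence holds in $M$ if and only if it holds in all members for large $n$. We pass between $M$ and the members in this way without further comment. {\em Definable} means definable without parameters. The {\em letter} of an element of $X_i$ is $i$.

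\begin{lemma}\label{lem:U}
Consider the subsets of $X_i$ defined in $M$ by $\psi(x,\bar y)$, as $\bar y$ ranges over a definable set. Either their sizes have a common finite bound, or one of them is cofinite in $X_i$.
\end{lemma}
\begin{proof}
Suppose there is no such bound. Name $\bar y$ by (E2), and use (E3) to make the set defined by $\psi$ as big as possible. This set is now large. By the maximality of $m$, its complement in $X_i$ is not large. So the least size of the complement is eventually a constant $c$. The sentence saying that some admissible $\bar y$ gives a complement of size at most $c$ holds in a member of $\E_n$ for all large $n$. Hence it holds in $M$.
\end{proof}

In particular, every definable subset of $X_i$ is finite or cofinite. An element of $M$ is {\em generic} if it lies in no finite definable set. All generic elements of $X_i$ satisfy the same formulas, namely those with infinitely many solutions in $X_i$.

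A {\em link} is a definable binary relation in which every element has a bounded number of partners on either side. In a link, the partners of a generic element are generic.

\begin{lemma}\label{lem:generic}
Let $\Theta\subseteq X_i\times X_j$ be definable.
\begin{itemize}
\item[(i)] If $z\in X_j$ is not generic, its set of partners is finite or cofinite in $X_i$, and contains either all generic elements of $X_i$ or none.
\item[(ii)] If a generic $y\in X_j$ has finitely many partners, then $\Theta$ agrees with a link on pairs of generic elements.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $z$ lie in the finite definable set $W\subseteq X_j$. The elements of $W$ whose partner sets are not cofinite form a definable set, because $W$ is finite. By Lemma~\ref{lem:U} these partner sets are finite. The union of the finite partner sets and of the complements of the cofinite ones is finite and definable, so it contains no generic element.

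(ii) Restrict $\Theta$ to the cofinite set of those $y$ with at most $C$ partners, for a suitable $C$. It now has $O(n)$ pairs in each member. Since $|X_i|\ge n-O(1)$, a generic $x\in X_i$ has finitely many partners. Restrict $\Theta$ on this side too.
\end{proof}

\subsection{Recovering an order}
\begin{lemma}\label{lem:order}
Let $X=X_i$ and $Y=X_j$, let $\gamma$ be a colour, and put $N(y)=\{x\in X: c(x,y)=\gamma\}$ for $y\in Y$. If $N(y)$ and $X\setminus N(y)$ are both infinite for generic $y$, then $Y$ is ordered.
\end{lemma}
\begin{proof}
Put $f(y)=|N(y)|$, let $D(y,y')$ be the symmetric difference of $N(y)$ and $N(y')$, and let $d(y,y')=|D(y,y')|$. When this distance is finite, put
$$\delta(y,y')=|N(y')\setminus N(y)|-|N(y)\setminus N(y')|.$$
Then $\delta$ is additive and $|\delta|\le d$. If $f(y)$ is finite, then $\delta(y,y')=f(y')-f(y)$.

\smallskip\noindent{\em Step 1: the function $f$ takes infinitely many finite values, each at most $C_1$ times.}
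Fix $u\in\bbbn$ and apply Lemma~\ref{lem:U} to the sets $X\setminus N(y)$ with $f(y)>u$. It gives $y$ with $u<f(y)<\infty$. For finite $u$ the set $f^{-1}(u)$ is finite, as it contains no generic element. Lemma~\ref{lem:dist} with $r=1$ gives $|f^{-1}(u)|\,|\E_n|\le Cn^\nu$ for $u\ge u_0$ and large $n$, with $C$ independent of $u$. This gives the constant $C_1$.

A formula that holds for all $y$ with $f(y)$ finite therefore holds for generic $y$. So balls of finite radius around a generic $y$ are finite. Also, at most $C_1$ elements $y'$ at finite distance from it have $\delta(y,y')=0$.

Fix a generic $y_0\in Y$ and let $\Lambda$ be the set of elements of $Y$ at finite distance from it. Every element of $\Lambda$ is generic. Indeed, if $d(y_0,y')=u$ with $y'$ not generic, the ball of radius $u$ around $y'$ is cofinite by Lemma~\ref{lem:generic}(i), yet it lies in a finite ball around $y_0$. The function $h(y)=\delta(y_0,y)$ on $\Lambda$ takes each value at most $C_1$ times.

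\smallskip\noindent{\em Step 2: the set $\Lambda$ is infinite.}
Suppose not. For each sufficiently large finite $u$, a generic element has no element at distance $u$. So only finitely many pairs in $Y$ have distance $u$. Let $w(n,u)$ be the number of pairs at distance $u$, summed over $\E_n$. Then $w(n,u)=O(n^\nu)$ for each fixed large $u$. The polynomials of Lemma~\ref{lem:dist}, which have total degree at most $\nu+1$, thus have no term $n^{\nu+1}$. Hence $w(n,u)\le Cun^\nu$ for $u_1\le u\le n/2$, with constants $C$ and $u_1$. Each member also has only $O(n)$ pairs at distance less than $u_1$.

Let $t$ be large and let $n\ge t^2$ be large. Choose a random member of $\E_n$. In it, choose $t$ elements of $X$ and two elements $y,y'$ of $Y$, uniformly and independently. Let $S$ be the set of chosen elements of $X$. As $|X|\le2an$ and $|Y|\ge n/2$, the probability that $N(y)\cap S=N(y')\cap S$ is at most
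$$O(1/n)+O(n^{-2})\sum_{u\ge1}u\,e^{-ut/(2an)}+e^{-t/(4a)}=O(t^{-2}).$$
So for some member and some $S$ there are $\Omega(t^2)$ distinct sets $N(y)\cap S$. Fix one representative $y\notin S$ for all but at most $t$ of them. Adding $k=\lfloor t^{3/2}\rfloor$ representatives to $S$ gives $\Omega(t^{1/2})^k$ induced substructures, no two of which are isomorphic by a map fixing $S$ pointwise. Each isomorphism type occurs at most $(k+t)^t$ times among them. For large $t$ this contradicts Lemma~\ref{lem:small}(i).

\smallskip\noindent{\em Step 3: the function $h$ governs betweenness in $\Lambda$.}
Put $g(y,y',y'')=|D(y,y')\cap D(y',y'')|$. We claim that there is $K$ such that, for elements of $\Lambda$,
\begin{equation}\label{eq:between}
h(y)\le h(y')\le h(y'')\quad\Longrightarrow\quad g(y,y',y'')\le K.
\end{equation}
By Steps 1 and 2, $h$ is not constant. So some pair in $\Lambda$ has $\delta=\kappa>0$, with $d=K_0$ say. All generic elements satisfy the same formulas, so every element of $\Lambda$ is the first entry of such a pair, and the second entry of another. This gives a sequence $(y_l)_{l\in\bbbz}$ in $\Lambda$ with $h(y_l)=\kappa l$ and $d(y_l,y_{l+1})=K_0$.

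For $y\in\Lambda$, only finitely many $y'\in\Lambda$ have $|\delta(y,y')|\le\kappa$. The set of their distances from $y$ does not depend on the generic element $y$. So there is $K_1$ such that each $y\in\Lambda$ is within distance $K_1$ of $y_{\lfloor h(y)/\kappa\rfloor}$.

Let $D_l=D(y_l,y_{l+1})$. Its elements are generic by Lemma~\ref{lem:generic}(i). Consider the relation ``$x\in D(y,y')$ for some $y'$ with $d(y,y')\le K_0$''. By Lemma~\ref{lem:generic}(ii) it agrees with a link on generic pairs. If $D_l$ meets $D_{l'}$, then $y_l$ and $y_{l'}$ are partners in the composite of this link with its converse. The finite distances from a generic element to its partners in this composite have a common bound $K_2$. Hence $|l-l'|\le d(y_l,y_{l'})\le K_2$.

For $l_1\le l_2\le l_3$, an element counted by $g(y_{l_1},y_{l_2},y_{l_3})$ lies in $D_l\cap D_{l'}$ for some $l<l_2\le l'$. There are at most $K_0K_2$ such elements. Moving one argument of $g$ by distance $K_1$ changes $g$ by at most $K_1$. This proves~\eqref{eq:between} with $K=K_0K_2+3K_1$.

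\smallskip\noindent{\em Step 4: defining the order.}
Write $y\preceq_zy'$ if either
$$d(y,y')\le2K\ \text{ and }\ \delta(y,y')\ge0,\qquad\text{or}\qquad d(y,y')>2K\ \text{ and }\ g(z,y,y')\le K.$$
This is a first-order condition. Use~\eqref{eq:between} and the identity $g(z,y,y')+g(z,y',y)=d(y,y')$. They show that, for $z,y,y'\in\Lambda$ with $h(z)\le h(y),h(y')$, we have $y\preceq_zy'$ exactly when $h(y)\le h(y')$.

Let $I(z_1,z_2)=\{y\in Y:g(z_1,y,z_2)\le K\}$. For $l\ge 0$, the set $I(y_0,y_l)$ contains $y_0,\dots,y_l$. It lies in the ball of radius $d(y_0,y_l)+K$ around $y_0$, so it is a finite subset of $\Lambda$. If $z=y_{l'}$ with $l'$ sufficiently negative, then $\preceq_z$ is a linear preorder on this set, with classes of size at most $C_1$.

The triples $(z,z_1,z_2)$ for which $\preceq_z$ is such a preorder on $I(z_1,z_2)$ form a definable set. By Lemma~\ref{lem:U}, one of them has $I(z_1,z_2)$ cofinite in $Y$. Name such a triple by (E2), and put the boundedly many missing elements in a least class. This gives a refinement in which $Y$ is ordered. By our second choice, $Y$ was already ordered in $\E$.
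\end{proof}

\subsection{Threads}
Call $X_i$ and $X_j$ {\em linked} if some link relates a generic element of $X_i$ to an element of $X_j$. This is an equivalence relation. The union of an equivalence class is a {\em thread}. A thread is {\em ordered} if one of its sets $X_i$ is ordered.

Let $U$ be an ordered thread, and let $Q$ be the chain of classes of one of its ordered sets. In a finite member we identify $Q$ with an interval $[N]$. Definable subsets of $Q$ are finite or cofinite. A finite definable subset lies at finite distance from the two ends, because each of its elements determines a definable initial segment.

For each $X_j\subseteq U$ fix a link to the chosen ordered set. Let $\pi(y)$ be the least class containing a partner of $y$, or the least class of $Q$ if there is no partner. The definable map $\pi:U\to Q$ has bounded fibres. So every $X_j\subseteq U$ is ordered, and $\pi(X_j)$ is cofinite in $Q$. An element of $U$ is generic exactly when its image is infinitely far from both ends.

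\begin{lemma}\label{lem:link}
For a link within an ordered thread, $|\pi(x)-\pi(y)|$ is bounded on the generic pairs of the link.
\end{lemma}
\begin{proof}
The image of the link in $Q\times Q$ has bounded degrees. Listing partners in increasing order splits it into finitely many definable partial functions $\theta$ with bounded fibres. We may assume that the domain of $\theta$ is cofinite. One of the three possible comparisons between $\theta(s)$ and $\theta(s+1)$ holds for all but finitely many $s$. In the finite members it therefore holds on an interval that omits boundedly many points of $[N]$. It cannot be equality. So on this interval either $\theta(s)=s+O(1)$ or $\theta(s)=N-s+O(1)$. In the second case $\{s:\theta(s)>s\}$ would be neither finite nor cofinite.
\end{proof}

\begin{lemma}\label{lem:rule}
There are colours $c^+_{ij}$ and $c^-_{ij}$, an integer $K$, a link $\Theta$ and a finite definable set $W$ such that the following hold for $x\in X_i\setminus W$ and $y\in X_j\setminus W$.
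\begin{itemize}
\item[(i)] If $x,y$ are in different threads, then $c(x,y)=c^+_{ij}=c^-_{ij}$.
\item[(ii)] If they are in the same unordered thread, then $c^+_{ij}=c^-_{ij}$, and this is the colour of $(x,y)$ unless $(x,y)\in\Theta$.
\item[(iii)] If they are in the same ordered thread, then $c(x,y)=c^+_{ij}$ when $\pi(y)>\pi(x)+K$, and $c(x,y)=c^-_{ij}$ when $\pi(y)<\pi(x)-K$.
\end{itemize}
Moreover, $c^-_{ij}$ is the reverse of $c^+_{ji}$.
\end{lemma}
\begin{proof}
By compactness it suffices to treat generic $x$ and $y$. The last assertion follows from the others.

Suppose that $X_j$ is not ordered. By Lemma~\ref{lem:order}, a generic $y$ sees one colour on a cofinite subset of $X_i$, and this colour does not depend on $y$. By Lemma~\ref{lem:generic}(ii), the generic pairs with other colours lie in a link. There are no such pairs if the threads differ.

Suppose that $X_j$ is ordered. For $x\in X_i$ and a colour $\gamma$, let $J_\gamma(x)$ be the set of $y\in X_j$ such that $c(x,y)=\gamma$, while $c(x,y')\ne\gamma$ for some $y'\in X_j$ with $|\pi(y)-\pi(y')|\le1$. This set is never cofinite, since $y'\notin J_\gamma(x)$ and $\pi$ has bounded fibres. By Lemma~\ref{lem:U} its size is bounded. So the generic pairs $(x,y)$ with $y\in J_\gamma(x)$ lie in a link.

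If the threads differ, there are no such pairs. Then $c(x,\cdot)$ is constant on the generic elements of $X_j$, by induction along $Q$ in the finite members. If the threads coincide, such pairs satisfy $|\pi(x)-\pi(y)|\le K$ by Lemma~\ref{lem:link}. Then $c(x,\cdot)$ is constant on the generic elements on each side of that window. In both cases the constant colours are the same for all generic $x\in X_i$.
\end{proof}

\section{Sequences of linear size}\label{sec:main}
Lemma~\ref{lem:rule} describes the colours up to a perturbation of bounded degree. A long path is such a perturbation, and its counts are polynomial for large $n$. To exclude perturbations of this kind we use polynomiality at small $n$, through Lemma~\ref{lem:small}(ii).

\subsection{Closed walks}
For distinct $x\in X_i\setminus W$ and $y\in X_j\setminus W$, draw an {\em arc} $x\to y$ if $c(x,y)\ne c^+_{ij}$. Arcs stay within threads. If $c^+_{ij}=c^-_{ij}$, the converse of such an arc is an arc. In an unordered thread the arcs have bounded degree. In an ordered thread an arc increases $\pi$ by at most $K$. So, for each $s$, every element lies on a bounded number of closed walks of length at most $s$.

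Call a finite set $F\subseteq M\setminus W$ {\em $s$-connected} if the closed walks of length at most $s$ contained in $F$ form a connected hypergraph on $F$.

\begin{lemma}\label{lem:walks}
For each $s$, the sizes of $s$-connected sets are bounded.
\end{lemma}
\begin{proof}
Let $D$ bound the number of closed walks of length at most $s$ through an element, walks being counted as sequences. Let $F$ be $s$-connected. Regard it as a structure in the original signature. It embeds in some $\mathbf A_n$. Let $t$ be the degree of the polynomial that counts its embeddings. By Lemma~\ref{lem:small}(ii), it suffices to bound $t$.

Take a member $\mathbf A\in\E_n$ with $n$ very large. Define a graph $\Gamma$ on $A\setminus W$ as follows. In an unordered thread, join the pairs of $\Theta$. In an ordered thread, join $x$ and $y$ when $|\pi(x)-\pi(y)|\le K$. This graph has bounded degree. For an embedding $\iota$ of $F$ in $\mathbf A$, the {\em clusters} are the components of the subgraph of $\Gamma$ induced on $\iota(F)\setminus W$. Only $O_F(n^{t-1})$ embeddings have fewer than $t$ clusters. So we may fix an embedding with at least $t$ clusters.

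Identify $F$ with its image. Each element now has an {\em old letter}, from $M$, and a {\em new letter}, from $\mathbf A$. Arcs continue to refer to $M$. Order the clusters linearly, following $\pi$ within each ordered thread of $\mathbf A$. By Lemma~\ref{lem:rule}, if the cluster of $x$ precedes that of $y$, then $c(x,y)$ is determined by the new letters of $x$ and $y$.

Call a closed walk in $F$ of length at most $s$ {\em split} if it lies in the union of the clusters and meets at least two of them. At most $|W|$ elements of $F$ lie in no cluster. Since $F$ is $s$-connected, there are at least $(t-1)/s-|W|D$ split walks. The {\em type} of a split walk records its length, the old and new letters at each position, and the set $S$ of positions that lie in its earliest cluster. The number of types is bounded.

Among the split walks of one type, choose a walk $z$ whose earliest cluster is as early as possible. Let $z'$ be any walk of this type. For $i\in S$ and $j\notin S$, the clusters of $z_i$ and $z'_i$ both precede that of $z'_j$. So $c(z_i,z'_j)=c(z'_i,z'_j)$. As the old letters agree too, replacing $z'_i$ by $z_i$ for all $i\in S$ yields a closed walk.

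This new walk passes through a fixed element of $z$. So, for a fixed $j\notin S$, there are at most $D$ possibilities for $z'_j$, and hence at most $D^2$ possibilities for $z'$. The number of split walks is therefore bounded, and so is $t$.
\end{proof}

\subsection{Blocks}
\begin{lemma}\label{lem:blocks}
After enlarging the finite definable set $W$, there is a definable partition of $M\setminus W$ into {\em blocks} of bounded size, each within a thread, with the following properties.
\begin{itemize}
\item[(i)] In an ordered thread, the blocks are the fibres of a map $\pi'$ that differs from $\pi$ by a constant on each $X_i$.
\item[(ii)] Let $x\in X_i$ and $y\in X_j$ lie in different blocks, with $\pi'(x)<\pi'(y)$ if they are in the same ordered thread. Then $c(x,y)=c^+_{ij}$.
\end{itemize}
\end{lemma}
\begin{proof}
In an unordered thread, take the components of the symmetric relation $\to$. They have bounded size by Lemma~\ref{lem:walks} with $s=2$.

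Consider an ordered thread, and two of its letters $i,j$, possibly equal. For generic $x\in X_i$, let $u_{ij}$ be the greatest value of $\pi(y)-\pi(x)$ over the arcs $x\to y$ with $y\in X_j$. Put $u_{ij}=-\infty$ if there is no such arc. By Lemma~\ref{lem:rule}(iii), $u_{ij}$ is otherwise an integer between $-K-1$ and $K$. It does not depend on $x$, and it is attained at a generic $y$.

Suppose that some cycle of $r$ letters has total weight $\sigma>0$. Following it repeatedly gives an infinite walk $x_0\to x_1\to\cdots$ of generic elements. Its letters have period $r$, and $\pi(x_{l+r})=\pi(x_l)+\sigma$.

If $c^+_{ij}=c^-_{ij}$ at every step of the cycle, all these arcs are symmetric. The initial segments of the walk are then arbitrarily large $2$-connected sets. Otherwise, we may assume that $c^+_{ij}\ne c^-_{ij}$ at the step $x_0\to x_1$. Fix a large $t_0\ge2$. By Lemma~\ref{lem:rule}(iii), there is an arc $x_{(t+t_0)r}\to x_{tr+1}$ for every $t\ge0$. These arcs close up overlapping walks of length $t_0r$, and give arbitrarily large $t_0r$-connected sets. Both cases contradict Lemma~\ref{lem:walks}.

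So no cycle has positive weight. Let $s_i$ be the greatest weight of a walk of letters starting at $i$, the empty walk included. Then $u_{ij}+s_j\le s_i$. Put $\pi'=\pi+s_i$ on $X_i$. Every arc $x\to y$ between generic elements satisfies $\pi'(y)\le\pi'(x)$. By compactness, this holds outside a finite definable set, which we add to $W$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:main}
Let $(\mathbf A_n)_{n\in\bbbn}$ be a sequence of finite graphs, or of finite structures with a binary signature, such that $|A_n|=o(n^2)$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $n_0$, the sequence $(\mathbf A_{n_0+n})_{n\in\bbbn}$ is strongly polynomial.
\item[(ii)] For some $n_0$, it is a template sequence.
\item[(iii)] For some $n_0$, it is a QF-interpretation of a basic sequence.
\end{itemize}
In {\rm(iii)} one can use pairs, and a single tournament of order $n$.
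\end{theorem}
\begin{proof}
Assume (ii). Take a marked vertex $e_l$ for each label $l$, and a tournament on $[n]$. Represent $l\in L_0$ by $(e_l,e_l)$ and $(l,s)$ by $(e_l,s)$. This gives (iii), which implies (i).

Assume (i), with $n_0=0$ after reindexing. Then $|A_n|=an+b$ for integers $a\ge0$ and $b$. If $a=0$, all counts are bounded polynomials and hence constant, so all terms are isomorphic. Suppose that $a\ge1$, and take $\E$, $M$, $W$ and the blocks as above.

View a block as a structure whose elements carry their letters. The blocks of the generic elements of $X_i$ all have one isomorphism type $B_i$, and they consist of generic elements. If the letter $j$ occurs in $B_i$, then $B_j=B_i$. We group together the sets $X_i$ with the same $B_i$ and call their union a {\em strand}. An ordered thread is a single strand, because each of its letters occurs in all but finitely many of its blocks.

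Form $W'$ by adding to $W$ the following blocks:
\begin{itemize}
\item every block that contains an element of some $X_i$ and is not of type $B_i$;
\item every block that contains some $y\in X_j$ for which there is $z\in W$ such that $c(z,y)$ differs from the colour between $z$ and the generic elements of $X_j$;
\item in each ordered thread, every block between one of these and the nearer end.
\end{itemize}
By Lemma~\ref{lem:generic}(i) and the description of finite definable subsets of $Q$, the set $W'$ is finite and definable. For $z\in W'$, the colour $c(z,y)$ is constant as $y$ ranges over $X_j\setminus W'$. For $z\in W$ this holds by construction. For the other $z$ it follows from Lemma~\ref{lem:blocks}(ii).

All of this holds in every member of $\E_n$ for large $n$. The structure on $W'$, and its colours towards the sets $X_j\setminus W'$, are the same as in $M$. Apply (E3) in turn to the part of each strand outside $W'$. In the resulting members, the number of blocks outside $W'$ in the $l$th strand is a linear polynomial $N_l(n)$. It is an integer for all large $n$, and it tends to infinity. So $N_l(n)=\alpha_ln+\beta_l$, with integers $\alpha_l\ge1$ and $\beta_l$.

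Fix a large $n_0$, and take one of these expansions of $\mathbf A_{n_0+n}$. Number the blocks outside $W'$ in each strand, following $\pi'$ in ordered threads and arbitrarily elsewhere. Identify each block with its type. Put $W'$ and the first $N_l(n_0)$ blocks of each strand into $L_0$. Divide the remaining $\alpha_ln$ blocks of the $l$th strand into $n$ consecutive groups of $\alpha_l$ blocks. Let $L_1$ consist of $\alpha_l$ copies of the block type of the $l$th strand, for every $l$. The $s$th groups of all strands then form $L_1\times\{s\}$. By Lemma~\ref{lem:blocks}(ii), the colours obey a template rule that is independent of $n$.
\end{proof}

The next statement sharpens, for linear size, the result of~\cite[Theorem 6.2]{GNO} that limits of strongly polynomial sequences are random-free.

\begin{corollary}
Up to isomorphism of terms, there are only countably many strongly polynomial graph sequences with $o(n^2)$ vertices. In each of them, $G_n$ is an induced subgraph of $G_{n+1}$ for large $n$. If the size is unbounded, the sequence converges to a $\{0,1\}$-valued graphon on $L_1\times[0,1]$ whose value at $((l,s),(l',s'))$ depends only on $l$, $l'$ and the order of $s$ and $s'$.
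\end{corollary}
\begin{proof}
Any tail of the sequence determines all counting polynomials, and hence every term. There are countably many templates, and the other assertions are immediate for template sequences.
\end{proof}

\section{Sequences of quadratic size}
We now show that the size hypothesis in Theorem~\ref{thm:main} cannot be weakened. Let
$$S_n=[15n]\setminus\{6i,\ 10i-5,\ 15i-14\ :\ i\in[n]\},$$
and let $G_n$ be the disjoint union of the complete graphs $K_t$ for $t\in S_n$.

\begin{theorem}\label{thm:quad}
The sequence $(G_n)$ is strongly polynomial and has $O(n^2)$ vertices. Each term is an induced subgraph of the next. No shift of the sequence is a QF-interpretation of a basic sequence.
\end{theorem}
\begin{proof}
The three removed progressions are pairwise disjoint, as one sees modulo $2$, $3$ and $5$. For a connected graph $F$ with chromatic polynomial $P$, we therefore have
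$${\rm hom}(F,G_n)=\sum_{t=1}^{15n}P(t)-\sum_{i=1}^n\bigl(P(6i)+P(10i-5)+P(15i-14)\bigr).$$
This is a polynomial in $n$, and the general case follows by multiplicativity. Passing from $S_n$ to $S_{n+1}$ removes at most two numbers and adds at least twelve larger ones. So $G_n$ is an induced subgraph of $G_{n+1}$.

Suppose that $G_n\cong I(\mathbf B_n)$ for large $n$, where the tournaments of $\mathbf B_n$ have non-constant polynomial orders. Each of these orders is at least $n-O(1)$. A vertex of $G_n$ is a tuple in $\mathbf B_n$, and we call its atomic type its {\em shape}. There are finitely many shapes. The entries of the tuple cut the tournaments into gaps, of sizes $g_1,\dots,g_h$ say. For a given shape, all non-negative sizes with the correct sum in each tournament occur.

The order of the clique containing the vertex is a combination of products $\prod_l\binom{g_l}{k_l}$, with non-negative integer coefficients that depend only on the shape. This order is at most $15n$. Taking all gaps to be large shows that it has the form $\gamma_0+\sum_l\gamma_lg_l$. Taking one gap as large as possible shows that $\gamma_l\le15$ for $l\ge1$.

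If, within each tournament, all gaps have the same coefficient, then the shape accounts for just one clique order. Every $t\equiv10\pmod{30}$ with $n\le t\le2n$ belongs to $S_n$. So, for large $n$, some such $t$ is the clique order of a vertex having two gaps in one tournament with different coefficients. Move elements one at a time from the largest gap of that tournament to a gap with a different coefficient. This gives
$$t,\ t+\delta,\ \dots,\ t+29\delta\ \in\ S_n\cap[6n],\qquad 0<|\delta|\le15.$$
Modulo $30$, these numbers cover the coset $10+\gcd(\delta,30)\bbbz$. The greatest common divisor divides $10$, $15$ or $6$. So the coset contains $0$, $25$ or $16$. None of these residues occurs in $S_n\cap[6n]$.
\end{proof}

\begin{remark}
The shift in Theorem~\ref{thm:main} is also needed. Let $\mathbf A_1$ be empty. For $n\ge2$, let $\mathbf A_n$ be the word $0^{n-2}1^{n-1}0^n$, viewed as a linear order with a unary relation. For every $n\ge1$, the subword counts are the coefficients of $(1+x_0)^{n-2}(1+x_1)^{n-1}(1+x_0)^n$ in non-commuting variables. So the sequence is strongly polynomial.

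Suppose that it were an interpretation of a basic sequence for all $n\ge1$. Each shape would involve exactly one tournament element, and that tournament would have linear order vanishing at $n=1$. So each shape would have a multiple of $n-1$ vertices. For large $n$ no shape meets both runs of zeros, as one sees by comparing its vertices with the first and last vertex of a shape of ones. The first run, of length $n-2$, would then be a union of shapes, which is impossible.
\end{remark}

\section{Conclusion and open problems}
Theorem~\ref{thm:main} and the bounded-degree theorem of~\cite{GNO} cover different ranges: one restricts the size and the other the degrees. The graphs of Theorem~\ref{thm:quad} have quadratic size and linear maximum degree, so neither restriction can be relaxed by a factor of $n$.

Problem 9.1 of~\cite{GNO} asks whether every strongly polynomial sequence in which each term is an induced subgraph of the next is an interpretation of a {\em generalized} basic sequence. For linear size, Theorem~\ref{thm:main} answers this positively up to finitely many terms, and neither the monotonicity nor the generalization is needed. Theorem~\ref{thm:quad} concerns basic sequences only.

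Theorem~\ref{thm:FO} holds in every arity, but Sections~\ref{sec:limit} and~\ref{sec:main} use colours of pairs.

\begin{problem}
Does the equivalence of {\rm(i)} and {\rm(iii)} in Theorem~\ref{thm:main} hold for all finite relational signatures?
\end{problem}

The obstruction in Theorem~\ref{thm:quad} lies in which clique orders occur, and it disappears if one asks only for an embedding. This suggests a form of the conjecture that might hold at every size.

\begin{problem}
Let $(G_n)$ be a strongly polynomial sequence of graphs. Is there a single QF-interpretation $I$ such that every $G_n$ is an induced subgraph of $I(\mathbf T)$ for some finite transitive tournament $\mathbf T$?
\end{problem}

\end{document}
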